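\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cyc}[1]{\mathscr{C}_{#1}}
\DeclareMathOperator{\dfc}{def}

\begin{document}

\title{Capacitated Network Bargaining Games: Stabilizers via Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sanit\`a and Verberk proved that a smallest capacity reduction which stabilizes a capacitated network bargaining game can be found in polynomial time. Their solution takes at most one unit from each player and retains at least two thirds of the total value. We give a short proof of this theorem. It rests on two facts. The least number of odd cycles in an optimal basic fractional matching equals the least deficiency of an integral matching relative to any optimal dual solution. And two capacity vectors that differ by one unit have an optimal dual solution in common.

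The proof needs no circuits, no analysis of adjacency in the matching polytope, and no earlier result on stabilizers. We also give short proofs of their approximation for edge-stabilizers, and of their theorems that minimal stabilizers lose no value when the weights are all one.

\medskip\noindent\textbf{Keywords:} Matching $\cdot$ Network bargaining $\cdot$ LP duality.
\end{abstract}

\section{Introduction}

This paper is about making a capacitated network bargaining game stable with as few changes as possible.

In such a game the players are the vertices of a graph $G=(V,E)$, an edge $e$ is a possible deal worth $w_e\ge0$, and player $v$ may close up to $c_v\in\mathbb Z_{\ge0}$ deals. The deals closed thus form a \emph{$c$-matching}: a set of edges with at most $c_v$ of them at each vertex $v$. The model is due to Kleinberg and Tardos~\cite{KT} for $c=1$ and to Bateni et al.~\cite{BHIM} in general. They showed that a stable outcome exists exactly when the maximum weight $\nu^c(G)$ of a $c$-matching equals
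\begin{equation}\label{eq:lp}
\nu_f^c(G):=\max\{w^\top x: x\in\cP(c)\},\qquad
\cP(c):=\{x\in[0,1]^E: x(\delta(v))\le c_v\ \ \forall v\in V\}.
\end{equation}
In that case the instance $(G,c)$ is called \emph{stable}.

For unit capacities, a smallest set of vertices whose deletion gives a stable instance can be found in polynomial time. This was shown for unit weights in~\cite{AHS,Ito}, and for all weights by Koh and Sanit\`a~\cite{KS}. The same question for edges is NP-hard~\cite{Bock}, and with general capacities so is the question for vertices~\cite{GSV}. Sanit\`a and Verberk~\cite{SV} found that the vertex problem becomes tractable again if one lowers capacities instead of deleting players. Their main theorem (Theorem~9 in the arXiv version, whose numbering we follow) computes a minimum reduction that lowers each capacity by at most one and keeps at least $\frac23$ of $\nu^c(G)$.

The size of that reduction is $\gamma$, the least number of fractional odd cycles in an optimal vertex of $\cP(c)$. The proof in~\cite{SV} has two hard steps.
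\begin{enumerate}
\item[(i)] \emph{Finding an optimal vertex with $\gamma$ cycles.} This is reduced by a gadget to the unit-capacity algorithm of~\cite{KS}, which in turn rests on a structure theorem proved there with ``connectors'' and Edmonds' alternating trees.
\item[(ii)] \emph{Showing that $\gamma$ units are necessary.} This uses a theorem on reaching an optimum along one edge of a polytope, the five families of circuits of $\cP(c)$, and a case analysis of how each family changes the odd cycles.
\end{enumerate}

\paragraph*{Our results and techniques.}
We prove the theorem in full, including both steps, from two short lemmas (Section~\ref{sec:tools}).

Fix an optimal dual solution $y$, and consider the \emph{integral} $c$-matchings that obey complementary slackness on the edges. The \emph{deficiency} of such a matching is the capacity it leaves unused at vertices with $y_v>0$. A parity argument shows that the least deficiency is $\gamma$, whichever $y$ was fixed. Minimizing deficiency is an ordinary matching problem, and this settles~(i). For~(ii), a dual solution that is optimal when $c_v$ is lowered by \emph{one half} is optimal both for $c_v$ and for $c_v-1$. With this $y$ held fixed, one extra unit of capacity plainly adds at most one to the deficiency. The main theorem follows in Section~\ref{sec:cap} (Theorem~\ref{thm:main}).

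Besides basic LP theory, we use only that linear programs and the maximum-weight $c$-matching problem are solvable in polynomial time for rational data (see~\cite[Chapter~33]{Sch} for the latter). These two algorithms matter only for the running time.

We also reprove the other results announced in the abstract of~\cite{SV}; the main theorem does not depend on them. One argument gives both unit-weight theorems (Theorem~\ref{thm:unit}), and our two lemmas give the approximation for edge-stabilizers (Section~\ref{sec:edge}).

Several ingredients come from earlier work. Cancelling odd cycles along alternating paths goes back to Balas~\cite{Balas}; see also Anstee~\cite{Anstee}. The three moves in Lemma~\ref{lem:cancel} are capacitated forms of those in~\cite{KS}. What differs is how we find a move, namely by comparison with an integral matching rather than with a second fractional optimum. Lemma~\ref{lem:common} is an instance of the familiar behaviour of dual solutions on a linearity interval of a parametric LP~\cite{AM}, and the truncated polytope in its proof also appears in~\cite[Theorem~5]{SV}. The choice of the stabilizer from the cycles, the $\frac23$ estimate and the passage to edge-stabilizers are those of~\cite{KS,SV}. Theorem~\ref{thm:unit} adapts the switching along alternating trails used in~\cite{Bock,AHS,SV}.

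\section{Preliminaries}

\paragraph*{Problem definition.}
For a vertex $v$ or a multiset $S$ of vertices, let $\chi^v$ and $\chi^S$ be the incidence vectors. A multiset $S$ with $\chi^S\le c$ is a \emph{capacity-stabilizer} if $(G,c-\chi^S)$ is stable. A set $F\subseteq E$ is an \emph{edge-stabilizer} if $(G\setminus F,c)$ is stable. In both cases the aim is to minimize the cardinality.

\paragraph*{Notation.}
The set of edges at $v$ is $\delta(v)$, and $x(\delta(v))=\sum_{e\in\delta(v)}x_e$ is the \emph{degree} of $v$ in $x$. If it equals $c_v$, then $x$ \emph{saturates} $v$. We identify a $c$-matching $M$ with its incidence vector and write $d^M_v$ for its degrees. A \emph{trail} is a walk that repeats no edge.

\paragraph*{Duality.}
For any real $c\ge0$, the dual of~\eqref{eq:lp} amounts to minimizing
\[
c^\top y+\sum_{uv\in E}\max\{0,\,w_{uv}-y_u-y_v\}\qquad\text{over } y\in\mathbb R^V_{\ge0}.
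\]

\begin{definition}
A vector $x\in\cP(c)$ \emph{respects} $y$ if $x_{uv}=1$ whenever $y_u+y_v<w_{uv}$, and $x_{uv}=0$ whenever $y_u+y_v>w_{uv}$. Edges of the first kind are \emph{forced}, and edges with $y_u+y_v=w_{uv}$ are \emph{tight}. The \emph{deficiency} of $x$ is
\[
\dfc_c(x,y):=\sum_{v:\,y_v>0}\bigl(c_v-x(\delta(v))\bigr).
\]
\end{definition}

In these terms, complementary slackness says that for $x\in\cP(c)$ and $y\ge0$,
\begin{equation}\label{eq:cs}
x\text{ and }y\text{ are both optimal}\iff x\text{ respects }y\text{ and }\dfc_c(x,y)=0.
\end{equation}

\subsection{Basic Fractional c-Matchings}

The vertices of $\cP(c)$ are called \emph{basic}. Their description is classical (see~\cite{Balinski} for $c=1$), and Appendix~\ref{app} has a proof in a few lines.

\begin{proposition}\label{prop:basic}
For integral $c$, a vector $x\in\cP(c)$ is basic exactly when its non-integral edges have value $\frac12$ and form vertex-disjoint odd cycles whose vertices are saturated. In particular, all degrees of a basic vector are integers.
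\end{proposition}

Let $\cyc{x}$ be the set of these cycles, and let $\gamma(G,c)$ be the minimum of $|\cyc{x}|$ over all basic optimal $x$. Thus $(G,c)$ is stable if and only if $\gamma(G,c)=0$.

Let $v$ lie on $C\in\cyc{x}$. To \emph{round $C$ down at $v$}, go around $C$ from $v$ and give the edges the values $0,1,0,\dots,1,0$. To \emph{round $C$ up at $v$}, use $1,0,1,\dots,0,1$. The degree of $v$ falls or rises by one, respectively, and no other degree changes. If $x$ respects $y$, then rounding alters only tight edges.

\section{Key Duality Tools}\label{sec:tools}

\begin{lemma}\label{lem:cancel}
Let $y$ be an optimal dual solution, let $M$ be a $c$-matching that respects $y$, and let $x$ be basic and optimal with $|\cyc{x}|>\dfc_c(M,y)$. Then a basic optimal solution with fewer cycles than $x$ exists, and can be found in polynomial time.
\end{lemma}

\begin{proof}
Throughout, ``cycle'' means a member of $\cyc{x}$. If a cycle has a vertex $v$ with $y_v=0$, round it down at $v$; the result is optimal by~\eqref{eq:cs}. So assume that $y$ is positive on all cycles.

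Call an edge $e$ \emph{positive} if $e\in M$ and $x_e=0$, and \emph{negative} if $e\notin M$ and $x_e=1$. At each vertex outside the cycles, form as many disjoint pairs of a positive and a negative edge as possible. The pairs link these edges into alternating trails whose interior vertices avoid the cycles; we ignore those that close up and have no ends. A vertex $t$ outside the cycles carries exactly $|d^M_t-x(\delta(t))|$ trail ends, and their edges all have the sign of $d^M_t-x(\delta(t))$.

Call a cycle $C$ \emph{full} if $M$ saturates all its vertices. Then
\[
\sum_{v\in V(C)}\bigl(d^M_v-x(\delta(v))\bigr)=0 .
\]
Each edge of $C$ contributes $\pm1$ to this sum, each trail end on $C$ contributes $\pm1$, and nothing else contributes. As $C$ is odd, it carries an odd number of trail ends. Hence some trail $T_C$ has exactly one end on $C$. Let $t_C$ be its other end.

Suppose that, for every full $C$, the vertex $t_C$ is outside the cycles and $y_{t_C}>0$. Such a vertex $t$ is saturated by $x$, so it carries $c_t-d^M_t$ trail ends. The vertices outside the cycles therefore contribute at least one unit to $\dfc_c(M,y)$ per full cycle. Every other cycle contributes a unit at one of its own vertices. This gives $\dfc_c(M,y)\ge|\cyc{x}|$, contrary to the hypothesis.

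So for some full $C$, either $t_C$ is on another cycle or $y_{t_C}=0$. Give the edges of $T_C$ their values in $M$. This changes the degree of $x$ by one at the two ends of $T_C$, and nowhere else. At each end that is on a cycle, restore the degree by rounding that cycle up or down. An end outside the cycles has dual value $0$, and its degree has moved one unit towards its degree in $M$, so it is still within capacity. The new vector is thus feasible and has deficiency $0$. It respects $y$, since every altered edge is tight or now agrees with $M$. By~\eqref{eq:cs} and Proposition~\ref{prop:basic} it is optimal and basic, and it has fewer cycles.
\end{proof}

\begin{theorem}\label{thm:def}
For every optimal dual solution $y$,
\[
\gamma(G,c)=\min\{\dfc_c(M,y): M\text{ is a $c$-matching that respects }y\}.
\]
Moreover, a basic optimal $x$ with $|\cyc{x}|=\gamma(G,c)$ can be found in polynomial time.
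\end{theorem}

\begin{proof}
Take a basic optimal solution with $\gamma(G,c)$ cycles and round each cycle down at some vertex. The result respects $y$, so the minimum is at most $\gamma(G,c)$. Conversely, let $M$ attain the minimum. Starting from any basic optimal solution, at most $|V|/3$ applications of Lemma~\ref{lem:cancel} give one with at most $\dfc_c(M,y)$ cycles. This proves the formula, and it remains to compute $M$.

Take all forced edges and subtract their degrees from $c$. Then add a maximum-weight matching of tight edges for the remaining capacities, where the weight of an edge is the number of its endpoints $v$ with $y_v>0$. This maximizes $\sum_{v:\,y_v>0}d^M_v$, as required.
\end{proof}

Theorem~\ref{thm:def} leaves us free to choose $y$. The second lemma makes the choice.

\begin{lemma}\label{lem:common}
If $c$ is integral and $c_v\ge1$, then some dual solution is optimal for both $c$ and $c-\chi^v$.
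\end{lemma}

\begin{proof}
Let $x$ and $y$ be optimal for the capacities $c-\frac12\chi^v$. If $x(\delta(v))\le c_v-1$, then $y_v=0$, and the pair $x,y$ satisfies~\eqref{eq:cs} for both $c$ and $c-\chi^v$.

Otherwise $c_v-1<x(\delta(v))<c_v$. Write $x$ as a convex combination, with positive coefficients, of vertices of the polytope $\{x'\in\cP(c):x'(\delta(v))\ge c_v-1\}$. Each of them has degree $c_v-1$ at $v$ or is a vertex of $\cP(c)$. By Proposition~\ref{prop:basic} its degree at $v$ is therefore $c_v-1$ or $c_v$, and both values must occur. Each of them also attains equality in every constraint where $x$ does, so it respects $y$ and saturates every $u\ne v$ with $y_u>0$. By~\eqref{eq:cs}, one of degree $c_v$ shows that $y$ is optimal for $c$, and one of degree $c_v-1$ shows that $y$ is optimal for $c-\chi^v$.
\end{proof}

\section{Capacity-Stabilizer}\label{sec:cap}

We begin with the lower bound.

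\begin{lemma}\label{lem:lb}
Every capacity-stabilizer has at least $\gamma(G,c)$ elements.
\end{lemma}

\begin{proof}
Let $c_v\ge1$ and let $y$ be as in Lemma~\ref{lem:common}. Let $M$ attain the minimum in Theorem~\ref{thm:def} for $c-\chi^v$ and $y$. Since $M$ is also a $c$-matching, the same theorem for $c$ gives
\[
\gamma(G,c)\le\dfc_c(M,y)\le\dfc_{c-\chi^v}(M,y)+1=\gamma(G,c-\chi^v)+1 .
\]
So each unit of capacity removed lowers $\gamma$ by at most one, and a stabilizer must lower it to $0$.
\end{proof}

\begin{algorithm}[ht]
\caption{minimum capacity-stabilizer}\label{alg}
compute a basic optimal solution $x$ of~\eqref{eq:lp} and an optimal dual solution $y$\;
compute a $c$-matching $M$ that respects $y$ and minimizes $\dfc_c(M,y)$\;
\While{$|\cyc{x}|>\dfc_c(M,y)$}{replace $x$ by the solution given by Lemma~\ref{lem:cancel}\;}
\Return a set $S$ consisting of one vertex of least $y$-value from each cycle of $\cyc{x}$\;
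\end{algorithm}

\begin{theorem}[{\cite[Theorem 9]{SV}}]\label{thm:main}
Algorithm~\ref{alg} runs in polynomial time and returns a minimum capacity-stabilizer $S$, of size $\gamma(G,c)$. Furthermore:
\begin{enumerate}
\item[(a)] no capacity is lowered by more than one;
\item[(b)] $\nu^{c-\chi^S}(G)\ge\frac23\,\nu_f^c(G)\ge\frac23\,\nu^c(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the proof of Theorem~\ref{thm:def}, the algorithm runs in polynomial time and ends with $|\cyc{x}|=\gamma(G,c)$. The cycles are disjoint, so $S$ consists of $\gamma(G,c)$ distinct vertices, and (a) holds.

Round each cycle down at its vertex in $S$. This gives a $(c-\chi^S)$-matching $N$ that respects $y$ and has $\dfc_{c-\chi^S}(N,y)=0$. By~\eqref{eq:cs} it is optimal in $\cP(c-\chi^S)$. So $S$ is a capacity-stabilizer, and it is minimum by Lemma~\ref{lem:lb}.

Every cycle has at least three vertices, each of capacity at least one. Hence $\sum_{v\in S}y_v\le\frac13c^\top y\le\frac13\nu_f^c(G)$. The rounding altered only tight edges, so
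\[
w(N)=w^\top x-\sum_{v\in S}y_v\ge\tfrac23\,\nu_f^c(G).\qedhere
\]
\end{proof}

The argument applies to any optimal $y$ and any basic optimal $x$ with $\gamma(G,c)$ cycles, so it also covers the algorithm as it is stated in~\cite{SV}. This completes the proof of the main theorem.

\medskip
For unit weights nothing need be lost, and here we can treat capacities and edges together. Write $(H,b)\preceq(G,c)$ if $H$ is a spanning subgraph of $G$ and $b$ is integral with $0\le b\le c$.

\begin{theorem}[{cf.\ \cite[Theorems 10 and 12]{SV}}]\label{thm:unit}
Let $w=1$, and let $(H,b)$ be maximal among the stable instances $\preceq(G,c)$. Then $\nu^b(H)=\nu^c(G)$. In particular, inclusion-wise minimal capacity-stabilizers and edge-stabilizers preserve $\nu^c(G)$.
\end{theorem}

\begin{proof}
Suppose that $k:=\nu^b(H)<\nu^c(G)$. Replace $(G,c)$ by a minimal instance between $(H,b)$ and $(G,c)$ that has a matching of size $k+1$. We show that it is stable, which contradicts the maximality of $(H,b)$. Put $F=E(G)\setminus E(H)$ and $U=\{v:b_v<c_v\}$. By minimality,
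\begin{equation}\label{eq:ess}
\text{every $c$-matching of size $k+1$ contains $F$ and saturates $U$.}
\end{equation}

Choose a $c$-matching $M$ of size $k+1$ in $G$ and a $b$-matching $N$ of size $k$ in $H$, with $|M\triangle N|$ least. Split $M\triangle N$ into alternating trails by pairing as many edges of $M\setminus N$ with edges of $N\setminus M$ as possible at each vertex. As $|M|>|N|$, some trail $P$ begins and ends with an edge of $M$. Then $N\triangle P$ is a $c$-matching of size $k+1$, so $M=N\triangle P$. Hence $F\subseteq P$ and $d^N\le d^M$, with strict inequality exactly at the ends of $P$.

Call a vertex a \emph{root} if $M$ does not saturate it. Call a trail \emph{rooted} if it starts at a root and its edges are alternately outside and inside $M$, in that order.

\emph{Case 1: some rooted trail contains an edge of $P$.}
Follow it through the first such edge, and continue along $P$ to an end $t$ of $P$, reached by an edge $e\in M$. This is a rooted trail $T$ of even length. So $M\triangle T$ is a $c$-matching of size $k+1$. It omits $e$ and leaves $t$ unsaturated, also when $T$ starts at $t$. By~\eqref{eq:ess}, $e\notin F$ and $t\notin U$, so $d^N_t<c_t=b_t$. If $P$ had an edge $e'$ just before $e$, then $N+e-e'$ would be a $b$-matching in $H$ closer to $M$. Thus $P$ is the single edge $e=st$. Now $F=\emptyset$, and \eqref{eq:ess} gives $c\le b+\chi^s$. One unit of capacity adds at most one to the fractional optimum, so $\nu_f^c(G)\le k+1$ and $(G,c)$ is stable.

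\emph{Case 2: no rooted trail contains an edge of $P$.}
Give all roots the label $0$ and grow a forest from them for as long as possible. An unlabelled vertex gets label $1$ if an edge outside $M$ joins it to a vertex labelled $0$. It gets label $0$ if an edge of $M$ joins it to a vertex labelled $1$; if both rules apply, use either. Label the remaining vertices $\frac12$, and call the labelling $y$. Then $\dfc_c(M,y)=0$, so by~\eqref{eq:cs} it suffices to show that $M$ respects $y$.

If it does not, then, since the forest cannot grow, there is an edge $uv\notin M$ with $y_u=y_v=0$ or an edge $uv\in M$ with $y_u=y_v=1$. Let $W$ be the walk that goes through the forest from a root to $u$, crosses $uv$, and returns through the forest from $v$ to a root. It is $M$-alternating, and its first and last edges are outside $M$. Each of its edges lies on a rooted trail, so $W$ has no edge of $P$. Hence $W$ lies in $H$, and $M$ and $N$ agree on it. By~\eqref{eq:ess}, each root $r$ satisfies $d^N_r\le d^M_r<c_r=b_r$. Starting from $N$, alternately add and subtract $\frac12$ along $W$. No edge is used more than twice, so we obtain a fractional $b$-matching of size $k+\frac12$ in $H$. This contradicts the stability of $(H,b)$.
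\end{proof}

\section{Edge-Stabilizer}\label{sec:edge}

We return to general weights. The lower bound again comes from holding the dual solution fixed.

\begin{lemma}[{\cite[Lemma 2]{SV}}]\label{lem:edge}
Every edge-stabilizer has at least $\frac12\gamma(G,c)$ edges.
\end{lemma}

\begin{proof}
We first show that in any instance with $c_v\ge1$,
\begin{equation}\label{eq:rev}
\gamma(G,c-\chi^v)\le\gamma(G,c)+1.
\end{equation}
Take $y$ from Lemma~\ref{lem:common}, and let $M$ attain the minimum in Theorem~\ref{thm:def} for $c$ and $y$. As $y$ is optimal for $c-\chi^v$, fewer than $c_v$ edges at $v$ are forced. So if $d^M_v=c_v$, we can delete from $M$ a tight edge at $v$. Either way we have a $(c-\chi^v)$-matching that respects $y$ and has deficiency at most $\gamma(G,c)+1$. This proves~\eqref{eq:rev}.

It now suffices to show $\gamma(G,c)\le\gamma(G\setminus e,c)+2$ for every edge $e=uv$. Let $x$ and $y$ be optimal for $(G,c)$, with $x$ basic. Let $b$ be $c$, $c-\chi^u$ or $c-\chi^u-\chi^v$ according as $x_e$ is $0$, $\frac12$ or $1$. Restrict $x$ to $G\setminus e$, after rounding the cycle through $e$ down at $u$ if $x_e=\frac12$. Relative to $b$, every vertex has the same unused capacity as before, so $y$ is optimal for $(G\setminus e,b)$ by~\eqref{eq:cs}. Theorem~\ref{thm:def} and~\eqref{eq:rev} give a $b$-matching $N$ in $G\setminus e$ that respects $y$ and has
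\[
\dfc_b(N,y)\le\gamma(G\setminus e,c)+2x_e .
\]
If $x_e=1$, then $N+e$ respects $y$ in $G$ and $\dfc_c(N+e,y)=\dfc_b(N,y)$. If $x_e\le\frac12$, then $e$ is not forced, so $N$ respects $y$ in $G$, and $\dfc_c(N,y)\le\dfc_b(N,y)+1$. In both cases Theorem~\ref{thm:def} gives the bound.
\end{proof}

\begin{theorem}[{\cite[Theorem 11]{SV}}]
If $G$ has maximum degree $\Delta$, an edge-stabilizer of at most $2\Delta$ times the minimum size can be found in polynomial time.
\end{theorem}

\begin{proof}
Take $S$ and $N$ from the proof of Theorem~\ref{thm:main}, and let $F$ consist of the edges outside $N$ that meet $S$. In $G\setminus F$ each $v\in S$ has only $c_v-1$ edges. So every fractional $c$-matching of $G\setminus F$ lies in $\cP(c-\chi^S)$, where $N$ is optimal. Thus $F$ is an edge-stabilizer. Since $|F|\le\Delta\,\gamma(G,c)$, Lemma~\ref{lem:edge} gives the ratio.
\end{proof}

\appendix
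\section{Basic Fractional c-Matchings}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Let $K$ be the set of non-integral edges of $x$, and let $R$ be the set of saturated vertices that meet $K$. Then $x$ is basic exactly when the $R\times K$ incidence matrix has linearly independent columns. The incidence matrix of a cycle is nonsingular exactly when the cycle is odd, so the stated condition is sufficient.

Conversely, if $x$ is basic then $|K|\le|R|$. Since $c$ is integral, each vertex of $R$ meets at least two edges of $K$, so $2|R|\le\sum_{v\in R}|\delta(v)\cap K|\le2|K|$. Equality must hold throughout. Thus $K$ is a union of vertex-disjoint cycles with vertex set $R$, and these are odd by independence. Consecutive values on such a cycle sum to an integer, hence to $1$, so they all equal $\frac12$.
\end{proof}

\end{document}
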